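\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}

\title[The critical Lipschitz class]{The Kaufman--Philipp problem for the critical Lipschitz class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaufman and Philipp showed in 1978 that lacunary sums $\sum_{k\le N}f(n_kx)$ obey the law of the iterated logarithm uniformly over the unit ball of $\mathrm{Lip}(\alpha)$ if $\alpha>1/2$, and that they do not if $\alpha<1/2$. We settle the remaining case. For $\alpha=1/2$ the uniform law fails for every lacunary sequence, and the supremum has exact order $\sqrt N\log N$ almost everywhere. We also determine all concave moduli of continuity for which the uniform law holds. Finally we extend the upper bound $\sqrt N\log N$ to all sequences of nearly minimal additive energy, and show that it is sharp for the $d$-th powers when $d\ge3$.
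\end{abstract}

\maketitle

\section{Introduction}

Let $n_1<n_2<\ldots$ be positive integers. Given a modulus of continuity $\omega$, let $\Lambda_\omega$ be the class of real $1$-periodic functions $f$ of mean zero with $|f(u)-f(v)|\le\omega(|u-v|)$ for $|u-v|\le1$. We are concerned with the size, for almost all $x$, of
\begin{equation}\label{def}
D_N^{\omega}(x):=\sup_{f\in\Lambda_\omega}\Big|\sum_{k\le N}f(n_kx)\Big|.
\end{equation}
By Kantorovich duality, $D_N^\omega(x)/N$ is the least cost of transporting the empirical measure of $n_1x,\ldots,n_Nx$ to Lebesgue measure on the circle, if a displacement $t$ costs $\omega(t)$.

The classical setting is that of lacunary sequences,
\begin{equation}\label{gap}
n_{k+1}/n_k\ge\rho>1.
\end{equation}
For a single H\"older continuous $f$, Takahashi \cite{Takahashi} showed that the sum in \eqref{def} is $O(\sqrt{N\log\log N})$ almost everywhere. Philipp \cite{Philipp} proved that the same bound holds uniformly over all $f$ of variation at most $1$. Kaufman and Philipp \cite{KP} then considered $\omega(t)=t^\alpha$. They proved the uniform law of the iterated logarithm
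\begin{equation}\label{LIL}
\limsup_{N\to\infty}\frac{D_N^\omega(x)}{\sqrt{N\log\log N}}<\infty
\end{equation}
for almost all $x$ when $\alpha>\frac12$, and showed that it fails when $\alpha<\frac12$. The case $\alpha=\frac12$ is recorded as open by Aistleitner, Berkes and Seip \cite[Section 2]{ABS}.

Our first theorem decides this case and gives the true order of growth. We write $D_N$ for $D_N^\omega$ when $\omega(t)=\sqrt t$.

\begin{theorem}\label{thm:KP}
Assume \eqref{gap}. There are constants $c=c(\rho)>0$ and $C>0$, the latter absolute, such that for almost every $x$ and all $N\ge N_0(x)$,
$$
c\sqrt N\log N\le D_N(x)\le C\sqrt N\log N .
$$
\end{theorem}

The exponent $\frac12$ is also critical for independent random points, as has been known since Strassen and Dudley \cite{SD}. In that setting the upper bound $\sqrt N\log N$ in expectation follows by Fourier analysis (see Bobkov and Ledoux \cite{BL}).

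Theorem \ref{thm:KP} shows that the boundary of the uniform law lies slightly on the smooth side of $\mathrm{Lip}(\frac12)$. We can locate it exactly, and it does not depend on the sequence.

\begin{theorem}\label{thm:test}
Assume \eqref{gap}. Let $\omega$ be continuous, concave and non-decreasing on $[0,1]$, with $\omega(0)=0$. If
\begin{equation}\label{test}
\int_\delta^1\frac{\omega(t)}{t^{3/2}}\,dt\ll\sqrt{\log\log(1/\delta)}\qquad(\delta\to0),
\end{equation}
then \eqref{LIL} holds for almost every $x$. Otherwise \eqref{LIL} fails for almost every $x$.
\end{theorem}

This contains the cases $\alpha>\frac12$ and $\alpha<\frac12$ above. For a modulus with
$$
\omega(t)\asymp\frac{\sqrt t}{\log(1/t)\,(\log\log(1/t))^{\theta}}\qquad(t\to0)
$$
it says that the uniform law holds precisely when $\theta\ge\frac12$.

We now drop the gap condition. For an arbitrary sequence, the argument that Baker \cite{Baker} used for the discrepancy gives $D_N(x)\ll\sqrt N(\log N)^{3/2+\varepsilon}$ almost everywhere. The extra factor can be removed when the sequence has few additive coincidences. The additive energy $E(A)$ of a finite set $A$ is the number of solutions of $a-b=c-d$ in $A$.

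\begin{theorem}\label{thm:energy}
There is an absolute constant $C$ with the following property. If
\begin{equation}\label{energy}
E(\{n_1,\ldots,n_N\})\ll N^2\exp\big((\log N)^{1/3}\big),
\end{equation}
then for almost every $x$,
$$
\limsup_{N\to\infty}\frac{D_N(x)}{\sqrt N\log N}\le C .
$$
If $n_k=k^d$ with an integer $d\ge3$, then \eqref{energy} holds and the upper limit is positive for almost every $x$.
\end{theorem}

Condition \eqref{energy} also holds for the squares and for every sequence with distinct differences.

Each of the roughly $\log N$ dyadic blocks of frequencies contributes about $\sqrt N$ to $D_N$. The task is to show that these contributions are all of the right size at once, for every large $N$. There are two ingredients. First, the mean square of $\sum_k e(hn_kx)$ over a block of frequencies $h$ is concentrated. Its variance is a GCD sum, which we estimate by the method of Lewko and Radziwi\l\l\ \cite{LR}, using high moments of a random Euler product. Secondly, for the lower bound, this mean square must not come from a small part of the circle. We rule that out by a fourth moment estimate which, under \eqref{gap}, has a summable exceptional set.

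\section{Notation}

We write $\T=\mathbb R/\mathbb Z$ and $e(u)=e^{2\pi iu}$. The symbol $\|\cdot\|_q$ denotes an $L^q$ norm on a probability space, and $|\cdot|$ the Euclidean norm of a vector. Implied constants may depend on $\rho$ in Sections \ref{sec:moments} and \ref{sec:main}. We put
$$
A_N=\{n_1,\ldots,n_N\},\qquad S_A(x)=\sum_{n\in A}e(nx),\qquad S_N=S_{A_N}.
$$
Given $N$, we always let
$$
m=\lceil\log_2N\rceil,\qquad M=2^m,\qquad\text{so that }M/2<N\le M.
$$
A \emph{dyadic block} of $A_M$ is a subset $\{n_k:i2^\nu<k\le(i+1)2^\nu\}$ of $A_M$.

The letter $H$ denotes a power of two, and $h\sim H$ means $H\le h<2H$. Let
$$
V_N(H,x)=\frac1H\sum_{h\sim H}|S_N(hx)|^2,\qquad U_M(H,x)=\max_{N\le M}V_N(H,x)^{1/2}.
$$
For $H\ge2$ we use the modulated Fej\'er kernel
$$
\psi_H(u)=\sum_{h\sim H}\varphi_he(hu),\qquad\varphi_h=1-\frac{|2h-3H|}{H}.
$$
It satisfies $\|\psi_H\|_1=1$, $0\le\varphi_h\le1$ and $\sum_{h\sim H}\varphi_h^2\ge H/3$. Finally, for $p\ge1$, let
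$$
I_p(N,H,x)=\int_\T\Big|\sum_{k\le N}\psi_H(n_kx-t)\Big|^pdt
=\int_\T\Big|\sum_{h\sim H}\varphi_hS_N(hx)e(-ht)\Big|^pdt .
$$
By H\"older's inequality,
\begin{equation}\label{holder}
I_2^3\le I_1^2\,I_4 .
\end{equation}

\section{Reduction to exponential sums}

The two lemmas of this section hold for every $x$. They are versions of the classical description of H\"older classes by dyadic blocks. Let $\omega$ be as in Theorem \ref{thm:test}, and put
$$
a_j=2^{j/2}\omega(2^{-j}),\qquad L(J)=\sum_{0\le j\le J}a_j .
$$
Concavity gives $\omega(t)\le2\omega(t/2)$. Hence \eqref{test} is equivalent to
\begin{equation}\label{test2}
L(J)\ll\sqrt{\log J}\qquad(J\to\infty).
\end{equation}

\begin{lemma}\label{lem:upper}
With $J=\lfloor\log_2N\rfloor$ and an absolute implied constant,
$$
D_N^\omega(x)\ll a_J\sqrt N+\sum_{0\le j<J}a_jV_N(2^j,x)^{1/2}.
$$
\end{lemma}

\begin{proof}
Let $K$ be a Jackson kernel of degree less than $2^J$. Thus $K\ge0$, $\int K=1$ and $\int_{-1/2}^{1/2}|u|K(u)\,du\ll2^{-J}$. For $f\in\Lambda_\omega$, concavity gives $\|f-f*K\|_\infty\ll\omega(2^{-J})$. Since $|\widehat K|\le1$ and $\widehat f(0)=0$,
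$$
\Big|\sum_{k\le N}f(n_kx)\Big|\ll N\omega(2^{-J})+\sum_{1\le h<2^J}|\widehat f(h)|\,|S_N(hx)| .
$$
The first term is $\ll a_J\sqrt N$. Parseval's identity for $f(u+1/(4H))-f(u)$ gives $\sum_{h\sim H}|\widehat f(h)|^2\le\omega(1/H)^2$. Now apply Cauchy--Schwarz to each range $h\sim2^j$.
\end{proof}

\begin{lemma}\label{lem:lower}
Suppose that $\beta_1,\ldots,\beta_J\ge0$ satisfy $\sum_j\beta_j\min(1,2^j\delta)\le\omega(\delta)$ for $0\le\delta\le1$. Then
$$
D_N^\omega(x)\ge\frac1{4\pi}\sum_{j=1}^J\beta_jI_1(N,2^j,x).
$$
In particular, for every $J$,
\begin{equation}\label{lowerhalf}
D_N(x)\gg\sum_{j=1}^J2^{-j/2}I_1(N,2^j,x).
\end{equation}
\end{lemma}

\begin{proof}
Choose a measurable function $\epsilon_j(t)$ of modulus one with $\epsilon_j(t)\sum_{k\le N}\psi_{2^j}(n_kx-t)\ge0$, and set
$$
g_j(u)=\operatorname{Re}\int_\T\psi_{2^j}(u-t)\epsilon_j(t)\,dt .
$$
Then $g_j$ has mean zero, $|g_j|\le1$, and $\sum_{k\le N}g_j(n_kx)=I_1(N,2^j,x)$. It is a trigonometric polynomial of degree less than $2^{j+1}$, so Bernstein's inequality gives
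$$
|g_j(u)-g_j(v)|\le4\pi\min(1,2^j|u-v|).
$$
Therefore $(4\pi)^{-1}\sum_j\beta_jg_j$ lies in $\Lambda_\omega$, which proves the first claim. The second follows because $\sum_{j\ge1}2^{-j/2}\min(1,2^j\delta)\ll\sqrt\delta$.
\end{proof}

\section{The variance estimate}

Let $X(p)$, for $p$ prime, be independent and uniformly distributed on the unit circle, and extend $X$ to a completely multiplicative function. The variables $X(n)$ are orthonormal. The proof of the next lemma follows \cite{LR}. The lemma can also be deduced from the bounds for GCD matrices in \cite[Theorems 1 and 5]{ABS}.

\begin{lemma}\label{lem:gcd}
Let $B$ be a set of at most $M$ integers, and let $0\le w_h\le1$. Then
$$
\int_\T\Big|\sum_{h\sim H}w_h\big(|S_B(hx)|^2-|B|\big)\Big|^2dx\le H^{3/2}E(B)\exp\big(O(m^{1/4})\big).
$$
\end{lemma}

\begin{proof}
For $n\ge1$ let $r(n)$ count the representations of $n$ as a difference of two elements of $B$. Put
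$$
R=\sum_{n\ge1}r(n)X(n),\qquad W=\sum_{h\sim H}w_hX(h).
$$
By orthogonality, the integral equals
$$
2\sum_{v\ge1}\Big(\sum_{hn=v}w_hr(n)\Big)^2=2\,\E|WR|^2 .
$$
We have $\|R\|_2^2\le E(B)$. Since $R$ has at most $M^2$ terms, also $\|R\|_\infty^2\le M^2E(B)$. So for any integer $\ell\ge2$, H\"older's inequality gives
\begin{equation}\label{WR}
\E|WR|^2\le\|W\|_{2\ell}^2\,M^{2/\ell}E(B).
\end{equation}
Even moments of a sum $\sum c_nX(n)$ with $c_n\ge0$ increase with the coefficients, and $w_h\le(2H)^{3/4}h^{-3/4}$. Hence
$$
\E|W|^{2\ell}\le(2H)^{3\ell/2}\prod_{p<2H}\E\Big|1-\frac{X(p)}{p^{3/4}}\Big|^{-2\ell}.
$$
If $p^{3/4}\le2\ell$, the factor at $p$ is trivially at most $\exp(O(\ell p^{-3/4}))$. Otherwise it equals
$$
\sum_{i\ge0}\binom{\ell+i-1}{i}^2p^{-3i/2}\le\sum_{i\ge0}(\ell^2p^{-3/2})^i\le\exp\big(O(\ell^2p^{-3/2})\big).
$$
The product is therefore at most $\exp(O(\ell^{4/3}))$, and so $\|W\|_{2\ell}^2\le H^{3/2}\exp(O(\ell^{1/3}))$. Take $\ell=\lceil m^{3/4}\rceil+1$ in \eqref{WR}.
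\end{proof}

\begin{proposition}\label{prop:variance}
Assume \eqref{energy}. For almost every $x$, all large $N$, and all $H=2^j$ with $m^{2/5}\le j\le m$,
$$
V_N(H,x)\le2N\qquad\text{and}\qquad I_2(N,H,x)\ge HN/4 .
$$
\end{proposition}

\begin{proof}
Let $w_h$ be either $1$ or $\varphi_h^2$, and write
$$
Q(B)=\Big(\sum_{h\sim H}w_h|S_B(hx)|^2\Big)^{1/2},\qquad w=\sum_{h\sim H}w_h .
$$
It suffices to prove that $Q(A_N)^2=Nw+O(HM/m)$ in the stated range.

Let $2^s$ be the least power of two with $2^s\ge m^4$. Let $\mathcal B$ consist of the dyadic blocks of $A_M$ and of the sets $A_{N'}$ with $N'\le M$ a multiple of $M/2^s$. The energies of disjoint subsets of $A_M$ have sum at most $E(A_M)$. Hence $\sum_{B\in\mathcal B}E(B)\ll m^4E(A_M)$. By Lemma \ref{lem:gcd}, \eqref{energy} and Chebyshev's inequality,
\begin{equation}\label{allB}
\big|Q(B)^2-|B|w\big|\le HM/m^4\qquad\text{for all }B\in\mathcal B,
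\end{equation}
outside a set of measure $\ll m^{12}H^{-1/2}\exp(O(m^{1/3}))$. These measures are summable over $j\ge m^{2/5}$ and over $m$. By Borel--Cantelli we may assume that \eqref{allB} holds for all large $m$ and all $H$ in question.

Now $A_N$ is the disjoint union of a set $A_{N'}\in\mathcal B$, with $0\le N-N'<M/m^4$, and of at most $m$ dyadic blocks of size at most $M/m^4$. By \eqref{allB} each of these blocks has $Q(B)\le\sqrt{2HM}/m^2$. The triangle inequality gives
$$
Q(A_N)=Q(A_{N'})+O(\sqrt{HM}/m).
$$
Square this and apply \eqref{allB} to $A_{N'}$.
\end{proof}

\section{Proof of Theorem \ref{thm:energy}}

We begin with the upper bound. Here $a_j=1$ for every $j$. By Proposition \ref{prop:variance}, the scales $j\ge m^{2/5}$ contribute at most $m\sqrt{2N}$ to the sum in Lemma \ref{lem:upper}.

For the other scales we use the Carleson--Hunt inequality \cite{Hunt}, in the form
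$$
\Big\|\max_{N\le M}|S_N|\Big\|_2\ll\sqrt M .
$$
Since $x\mapsto hx$ preserves measure, it gives $\|U_M(H,\cdot)\|_2\ll\sqrt M$ for every $H$. Therefore
$$
\sum_{j<m^{2/5}}U_M(2^j,x)\le m^{19/20}\sqrt M
$$
outside a set of measure $O(m^{-11/10})$. By Borel--Cantelli these scales contribute $o(\sqrt N\log N)$ almost everywhere. This proves the upper bound.

For the powers we need the following theorem of Heath-Brown \cite{HB}.

\begin{proposition}\label{prop:HB}
Let $G$ be a non-singular integral form of degree $d\ge3$ in four variables. The number of primitive integer zeros of $G$ in $[-N,N]^4$ which lie on no line of the projective surface $G=0$ is $O_{d,\varepsilon}(N^{4/3+16/(9d)+\varepsilon})$, uniformly in the coefficients of $G$.
\end{proposition}

Let $n_k=k^d$ with $d\ge3$, and let constants depend on $d$. Denote by $\mathcal N(H)$ the number of solutions of
$$
h_1k_1^d+h_2k_2^d=h_3k_3^d+h_4k_4^d,\qquad h_1+h_2=h_3+h_4,
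$$
with $h_i\sim H$ and $1\le k_i\le N$. We claim that
\begin{equation}\label{count}
\mathcal N(H)\ll H^2N^2\qquad(H\le N^{1/20}).
\end{equation}
The exponent in Proposition \ref{prop:HB} is at most $52/27+\varepsilon<39/20$. Summing over the greatest common divisor of the $k_i$, and then over the $h_i$, we find that the points off the lines contribute $O(H^3N^{39/20})$.

A diagonal surface of degree $d\ge3$ over $\mathbb C$ contains exactly $3d^2$ lines, namely those on which the four terms cancel in pairs. So the remaining solutions number at most $2Y^2$, where $Y$ counts the solutions of $hk^d=h'k'^d$. Write $k/k'=u/v$ in lowest terms and put $z=\max(u,v)$. For given $z$ there are at most $2z$ pairs $(u,v)$. Each gives at most $N/z$ pairs $(k,k')$ and at most $2H/z^d$ pairs $(h,h')$. Thus $Y\ll HN$, and \eqref{count} follows.

The case $H=1$ of \eqref{count} gives \eqref{energy}. Next let $N=2^m$, let $\mathcal J$ be the set of integers $j$ with $m^{2/5}\le j\le m/20$, and put
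$$
y_j(x)=\frac{I_4(N,2^j,x)}{(2^jN)^2},\qquad\bar y_m(x)=\frac1{|\mathcal J|}\sum_{j\in\mathcal J}y_j(x).
$$
By orthogonality $\int I_4(N,H,x)\,dx\le\mathcal N(H)$, so $\int\bar y_m\ll1$. Fatou's lemma shows that $\liminf_m\bar y_m(x)<\infty$ almost everywhere. On the other hand, \eqref{lowerhalf}, \eqref{holder}, Proposition \ref{prop:variance} and convexity give, for almost every $x$ and all large $m$,
$$
D_N(x)\gg\sqrt N\sum_{j\in\mathcal J}y_j(x)^{-1/2}\ge\sqrt N\,|\mathcal J|\,\bar y_m(x)^{-1/2}.
$$
Since $|\mathcal J|\gg\log N$, the theorem follows. \qed

\section{The moment estimate}\label{sec:moments}

From now on we assume \eqref{gap}. We first show that the vector $(S_N(hx))_{h\sim H}$ has sub-Gaussian moments in every direction. The blocking argument is the classical one (see \cite{Takahashi,Philipp}).

\begin{lemma}\label{lem:subg}
Let $\mathbf c=(c_h)_{h\sim H}$ be a complex vector, and let $q\ge2$. For every finite subset $B$ of the sequence,
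\begin{equation}\label{block}
\Big\|\sum_{h\sim H}c_hS_B(hx)\Big\|_q\ll\big(\sqrt{q|B|}+q\sqrt H\log2H\big)|\mathbf c| .
\end{equation}
If $H\le\sqrt M$ and $8\le q\le m$, then
\begin{equation}\label{maximal}
\Big\|\max_{N\le M}\Big|\sum_{h\sim H}c_hS_N(hx)\Big|\Big\|_q\ll\sqrt{qM}\,|\mathbf c| .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $|\mathbf c|=1$. After splitting $B$ into $O(1)$ parts, we may also assume that consecutive elements of $B$ have ratio at least $4$. Let $g$ be the real or imaginary part of $\sum c_he(hu)$. Then $\|g\|_2\le1$ and $\|g\|_\infty\le\sqrt H$.

Cut $B$ into consecutive runs $B_1,B_2,\ldots$ of $b=\log_2(4H)$ elements, the last possibly shorter. Put $G_i(x)=\sum_{n\in B_i}g(nx)$. All frequencies of $G_i$ and of $G_i^2-|B_i|\,\|g\|_2^2$ have absolute value in
\begin{equation}\label{range}
[\min B_i,\ 4H\max B_i].
\end{equation}
This is clear for $g(nx)$ and $g(nx)^2-\|g\|_2^2$. For $g(nx)g(n'x)$ with $n\ge4n'$ it holds because $Hn-2Hn'\ge n'$.

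Let $|\lambda|\le1/(b\sqrt H)$. Since $e^z\le1+z+z^2$ for real $|z|\le1$,
$$
e^{\lambda G_i}\le1+\lambda^2|B_i|+R_i,
$$
where $R_i$ is a trigonometric polynomial whose frequencies have absolute value in \eqref{range}. We have
$$
\min B_i\ge4^b\max B_{i-2}>\sum_{i'\le i-2}4H\max B_{i'} .
$$
So every non-empty product of distinct $R_i$, with indices of one parity, has mean zero. If $G$ is the sum of the $G_i$ over the indices of one parity, it follows that
$$
\int_\T e^{\lambda G}\,dx\le\prod_i(1+\lambda^2|B_i|)\le e^{\lambda^2|B|}.
$$
Now use $|G|^q\le(q/\lambda)^q(e^{\lambda G}+e^{-\lambda G})$ with $\lambda=\min\big(\sqrt{q/|B|},1/(b\sqrt H)\big)$. This gives $\|G\|_q\ll q/\lambda$, and hence \eqref{block}.

Each $A_N$ is a disjoint union of dyadic blocks of different sizes, and $A_M$ has $2^{m-\nu}$ blocks of size $2^\nu$. By \eqref{block}, the left-hand side of \eqref{maximal} is therefore
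$$
\ll\sum_{\nu=0}^m2^{(m-\nu)/q}\big(\sqrt{q2^\nu}+q\sqrt H\log2H\big)\ll\sqrt{qM}+m^3M^{3/8}\ll\sqrt{qM}.\qedhere
$$
\end{proof}

Taking $H=1$ and $q=4$ in \eqref{block} gives $E(A_N)\ll N^2$. Thus lacunary sequences satisfy \eqref{energy}.

The factor $\sqrt q$ in \eqref{maximal} is responsible for the iterated logarithm. The next lemma shows that it disappears from the $L^2$ and $L^4$ norms of a block of frequencies, once the block is long enough.

\begin{lemma}\label{lem:vector}
Let $H\le\sqrt M$, and let $\ell$ be an integer with $4\le\ell\le m/4$. Then
\begin{equation}\label{L2}
\|U_M(H,\cdot)\|_{2\ell}\ll\sqrt M\big(1+\sqrt{\ell/H}\big).
\end{equation}
If moreover $H\ge\ell^{2\ell+2}$, then
\begin{equation}\label{L4}
\Big\|\max_{N\le M}I_4(N,H,\cdot)\Big\|_\ell\ll H^2M^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $N(x)\le M$ be a measurable choice of an index attaining the relevant maximum, and put $Z(x)=(S_{N(x)}(hx))_{h\sim H}$. Let $T:\mathbb C^H\to\mathbb C^r$ be linear, and let $k$ be $\ell$ or $2\ell$. We claim that
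\begin{equation}\label{gauss}
\int_\T|TZ(x)|^{2k}dx\le\big(C_1M\|T\|^2(r+k)\big)^k,
\end{equation}
where $\|T\|$ is the operator norm and $C_1=C_1(\rho)$. Indeed, a standard complex Gaussian vector $\xi$ in $\mathbb C^r$ satisfies
$$
\E|\langle v,\xi\rangle|^{2k}=k!\,|v|^{2k},\qquad\E|\xi|^{2k}=r(r+1)\cdots(r+k-1).
$$
So by \eqref{maximal},
$$
k!\int_\T|TZ|^{2k}dx=\E\int_\T|\langle Z,T^*\xi\rangle|^{2k}dx\le\big(O(kM)\big)^k\|T\|^{2k}(r+k)^k .
$$
Since $k!\ge(k/e)^k$, this proves \eqref{gauss}. Taking $T$ to be the identity and $k=\ell$ gives \eqref{L2}.

For $\mathbf t=(t_1,\ldots,t_\ell)\in\T^\ell$ define
$$
T_{\mathbf t}z=\Big(\sum_{h\sim H}\varphi_hz_he(-ht_i)\Big)_{i\le\ell}.
$$
Write $I_4^\ell$ as an $\ell$-fold integral and apply the arithmetic-geometric mean inequality. Together with \eqref{gauss} for $r=\ell$ and $k=2\ell$, this gives
\begin{align*}
\int_\T I_4(N(x),H,x)^\ell dx&\le\int_{\T^\ell}\int_\T\big(\ell^{-1}|T_{\mathbf t}Z(x)|^2\big)^{2\ell}dx\,d\mathbf t\\
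&\le(3C_1M)^{2\ell}\int_{\T^\ell}\|T_{\mathbf t}\|^{4\ell}d\mathbf t .
\end{align*}
The large sieve inequality \cite{MV} states that
$$
\sum_i\Big|\sum_{h\sim H}z_he(-ht_i)\Big|^2\le(H+\delta^{-1})|z|^2
$$
whenever the $t_i$ are $\delta$-separated in $\T$. So $\|T_{\mathbf t}\|^2\le2H$ if the $t_i$ are $1/H$-separated. The other $\mathbf t$ form a set of measure at most $\ell^2/H$, and for them $\|T_{\mathbf t}\|^2\le\ell H$ by Cauchy--Schwarz. The last integral is thus at most
$$
(2H)^{2\ell}+\ell^{2\ell+2}H^{2\ell-1}\le(3H)^{2\ell},
$$
which proves \eqref{L4}.
\end{proof}

\begin{proposition}\label{prop:L1}
For almost every $x$, all large $N$, and all $j$ with $m^{2/5}\le j\le m/2$,
$$
I_1(N,2^j,x)\gg\sqrt{2^jN}.
$$
The implied constant depends only on $\rho$.
\end{proposition}

\begin{proof}
Take $\ell=\lceil3\log m\rceil$. For large $m$, every $H=2^j$ in the stated range satisfies $\ell^{2\ell+2}\le H\le\sqrt M$. By \eqref{L4} and Markov's inequality,
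$$
\max_{N\le M}I_4(N,H,x)\ll H^2M^2
$$
outside a set of measure at most $e^{-\ell}\le m^{-3}$. These measures are summable over $j\le m$ and over $m$. Now apply Borel--Cantelli, Proposition \ref{prop:variance} and \eqref{holder}.
\end{proof}

\section{Proof of Theorem \ref{thm:KP} and Theorem \ref{thm:test}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:KP}]
The upper bound follows from Theorem \ref{thm:energy}, since \eqref{energy} holds. For the lower bound, insert Proposition \ref{prop:L1} into \eqref{lowerhalf}. Each scale $j$ with $m^{2/5}\le j\le m/2$ contributes $\gg\sqrt N$, and there are $\gg\log N$ such scales.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Constants may now depend on $\omega$. Suppose first that \eqref{test2} holds. Then $a_j\ll\sqrt{\log(j+2)}$, so $\sum_ja_j2^{-j/2}$ converges. By Lemma \ref{lem:upper} and Proposition \ref{prop:variance}, for almost every $x$ and all large $N$,
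$$
D_N^\omega(x)\ll L(m)\sqrt N+\Sigma_m(x),\qquad\Sigma_m(x):=\sum_{j<m^{2/5}}a_jU_M(2^j,x).
$$
With $\ell=\lceil\log m\rceil$, inequality \eqref{L2} gives
$$
\|\Sigma_m\|_{2\ell}\ll\sqrt M\Big(L(m)+\sqrt\ell\sum_ja_j2^{-j/2}\Big)\ll\sqrt{M\log m}.
$$
The set where $\Sigma_m>e\|\Sigma_m\|_{2\ell}$ has measure at most $m^{-2}$. By Borel--Cantelli, \eqref{LIL} holds almost everywhere.

Conversely, suppose that \eqref{LIL} holds at a single point $x$ at which the conclusion of Proposition \ref{prop:L1} is valid. We deduce \eqref{test2}, with constants that may depend on $x$. This will finish the proof.

Let $s_j$ be the slope of the chord of $\omega$ over $[2^{-j-1},2^{-j}]$, and let $s_{-1}=0$. Since $\omega$ is concave and non-decreasing, the numbers $b_j=2^{-j}(s_j-s_{j-1})$ are non-negative. Comparing slopes shows that $\sum_{j\ge0}b_j\min(1,2^j\delta)$ is the piecewise linear function which agrees with $\omega$ at the points $2^{-i}$. Thus
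\begin{equation}\label{chord}
\sum_{j\ge0}b_j\min(1,2^j\delta)\le\omega(\delta),\qquad\text{with equality at }\delta=2^{-i}.
\end{equation}
Put
$$
P(J)=\sum_{0\le j<J}2^{j/2}b_j,\qquad\tau(J)=2^{J/2}\sum_{j\ge J}b_j .
$$
The equality in \eqref{chord} gives
\begin{equation}\label{LP}
L(J)=\sum_{j\ge0}b_j\sum_{0\le i\le J}2^{i/2}\min(1,2^{j-i})\ll P(J)+\tau(J).
\end{equation}
The inequality in \eqref{chord} allows us to apply Lemma \ref{lem:lower} with $\beta_j=b_j$ for $j<J$ and $\beta_J=\sum_{j\ge J}b_j$. We take $N=2^{2J}$. For large $J$, Proposition \ref{prop:L1} covers all $j$ with $\sqrt J\le j\le J$, and so
$$
P(J)-P(\lceil\sqrt J\rceil)+\tau(J)\ll\frac{D_N^\omega(x)}{\sqrt N}\ll\sqrt{\log J}.
$$
In particular $\tau(J)\ll\sqrt{\log J}$. Also $\big(\log\lceil\sqrt J\rceil\big)^{1/2}\le\frac45\sqrt{\log J}$ for large $J$, so induction on $J$ gives $P(J)\ll\sqrt{\log J}$. Now \eqref{test2} follows from \eqref{LP}.
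\end{proof}

\section{Discussion of arbitrary sequences}

Let $\kappa$ be the infimum of the exponents $\gamma$ such that $D_N(x)\ll\sqrt N(\log N)^\gamma$ almost everywhere, for every increasing sequence of positive integers. Theorem \ref{thm:KP} gives $\kappa\ge1$. Applying the Carleson--Hunt inequality at every scale in Lemma \ref{lem:upper} gives $\kappa\le\frac32$. We do not determine $\kappa$. By Theorem \ref{thm:energy}, a sequence which needs an exponent larger than $1$ must violate \eqref{energy}.

For the squares we prove only the upper bound. The surface which appears in the proof of \eqref{count} is then a quadric, and Proposition \ref{prop:HB} no longer applies.

\end{document}
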